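\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\Ser}{\mathbb{S}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\itr}{\underline{\mathrm{tr}}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}

\title[Relative Serre functors over weak quasi-Hopf algebras]{Relative Serre functors for comodule algebras over weak quasi-Hopf algebras}
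\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a finite tensor category and $\M$ a finite left $\C$-module category. Shimizu computed the relative Serre functor of $\M$, with its twisted module structure and its trace, when $\C$ comes from a Hopf algebra and $\M$ is exact. We remove both hypotheses. Our formulas hold for comodule algebras over Frobenius weak quasi-Hopf algebras, and over an algebraically closed field every pair $(\C,\M)$ is of this form. In the exact case we reduce the trace to an ordinary linear trace. As an application, pivotality of exact module categories is invariant under deformation in characteristic zero, but not in any positive characteristic. This answers a question of Faitg, Gainutdinov, Schweigert and Willprecht.
\end{abstract}

\maketitle

\section{Introduction}

Much of the duality theory of a module category is carried by one endofunctor. Let $\C$ be a finite tensor category \cite{EO} and $\M$ an exact left $\C$-module category. The relative Serre functor $\Ser$ of $\M$ \cite{Sch2,FSS} comes with natural isomorphisms
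\begin{equation}\label{eq:intro}
\iHom(N,\Ser(M))\cong\iHom(M,N)^*,\qquad \Ser(X\act M)\cong X^{**}\act\Ser(M)
\end{equation}
for $M,N\in\M$ and $X\in\C$. If $\C$ is pivotal, the second one makes $\Ser$ a module functor. A pivotal structure of $\M$ is then an isomorphism $\id_\M\to\Ser$ of module functors. Such a structure makes the dual tensor category pivotal and produces symmetric Frobenius algebras \cite{Sch2,Sh1}. To decide whether it exists, one needs the isomorphisms \eqref{eq:intro} as well as the functor $\Ser$.

Shimizu \cite[Theorem 4.16]{Sh1} computed these isomorphisms when $\C$ and $\M$ are the categories of modules over a finite-dimensional Hopf algebra $H$ and an exact $H$-comodule algebra $L$. For Hopf algebras, the twisted module structure of the Nakayama functor was later found for arbitrary $L$ \cite{SS}, and these formulas were applied to unimodularity and to pullbacks of module categories \cite{Ya,JY}. The relative Serre functor of a non-exact module category was introduced in \cite{Sh2}. For quasi-Hopf algebras, the related modified traces are known on the regular module category \cite{BGR}. To our knowledge, all formulas for general comodule algebras require $H$ to be a Hopf algebra and the mixed associator of $\M$ to be trivial. They therefore miss every tensor category without a fiber functor.

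The purpose of this paper is to compute \eqref{eq:intro} for every finite module category over every finite tensor category. We use comodule algebras over weak quasi-Hopf algebras, whose mixed associator is an element $\Psi\in H\otimes H\otimes L$ that enters the answer explicitly. This lets us follow $\Ser$ as the associator varies. Faitg, Gainutdinov, Schweigert and Willprecht \cite[Remark 1.3]{FGSW} asked whether a pivotal structure can always be transferred along such a deformation, and we settle their question.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} collects facts about the Nakayama functor. Section~\ref{sec:serre} expresses $\Ser$ through the Nakayama functor in a form suited to computation.

Section~\ref{sec:comod} contains the main results. Over an algebraically closed field, every pair $(\C,\M)$ is realized by a Frobenius weak quasi-Hopf algebra $H$ and a comodule algebra $L$ (Theorem~\ref{thm:realize}). For such $H$ and $L$ over any field, Theorem~\ref{thm:main} gives $\Ser$ and both isomorphisms \eqref{eq:intro}, with no further assumption on $L$. If $L$ has a Frobenius system $(\lambda,a^i,b_i)$, the second isomorphism is multiplication by
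\[
\mathfrak T=\bigl(\langle\lambda,b_{i[0]}\rangle S^3(b_{i[-1]})\otimes\sigma(a^i)\bigr)\,\Gamma\in H\otimes L .
\]
Here the brackets denote the coaction corrected by $\Psi$, the automorphism $\sigma$ comes from the modular function of $H$, and $\Gamma$ is given by \eqref{eq:Gamma}.

The theorem also improves \cite{Sh1} in the Hopf case. There the trace requires dual bases of a projective module to be chosen for each $M$. We show that, over a perfect field, $L$ is exact if and only if one linear equation has a solution $\Omega\in H\otimes L$. This single element computes the trace for all $M$. Finally, pivotal structures are the non-degenerate solutions of a linear system (Theorem~\ref{thm:pivotal}).

In Section~\ref{sec:deform} we assume that the characteristic is zero or does not divide $\FP(\C)$. We prove that pivotal structures lift along all deformations over $\Bbbk[t]/(t^n)$, and that pivotality is constant in connected families of exact module categories (Theorem~\ref{thm:deform}). The proof uses the non-exact case of the main theorem. Section~\ref{sec:examples} gives examples. One of them shows that both statements fail over a Hopf algebra of dimension $p^3$ in each characteristic $p>0$.

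\section{Preliminaries}\label{sec:prelim}

We work over a field $\Bbbk$ and follow the terminology of \cite{EGNO}. The symbol $\otimes$ is the tensor product over $\Bbbk$, and $\odot$ is the product of a tensor category. Except for the families in Sections~\ref{sec:deform} and~\ref{sec:examples}, algebras and modules are finite-dimensional. We write ${}_A\Mod$ for the category of left $A$-modules, and ${}_\sigma M$ for $M$ with the action twisted by an automorphism $\sigma$. Tensors are written as $T=T^1\otimes T^2\otimes\cdots$, and repeated indices are summed.

\subsection{The Nakayama functor}

For an algebra $A$, the dual $A^*$ is a bimodule by $\langle afb,c\rangle=\langle f,bca\rangle$. The Nakayama functor is $\Nak=A^*\otimes_A(-)$. Let $P$ be projective with dual bases $u_j\in P$ and $u^j\in\Hom_A(P,A)$. For $u:P\to\Nak P$, write $u(u_j)=f_j\otimes_A w_j$ and put $\mathsf t_P(u)=\langle f_j,u^j(w_j)\rangle$. There is a standard natural isomorphism
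\begin{equation}\label{eq:nak}
\Hom(N,\Nak P)\cong\Hom(P,N)^*,\qquad u\mapsto(v\mapsto\mathsf t_P(uv)).
\end{equation}
It characterizes $\Nak$, which is thus defined for every finite abelian category.

Call a linear functor $F$ between finite abelian categories \emph{admissible} if there are adjunctions $F\dashv F^r\dashv F^{rr}$ with $F^{rr}$ right exact. Let $\eta,\epsilon$ and $\eta',\epsilon'$ be the units and counits of these two adjunctions. Then $F$ preserves projectives, and for projective $P$ we have
\begin{equation}\label{eq:chain}
\begin{aligned}
\Hom(N,\Nak FP)&\cong\Hom(FP,N)^*\cong\Hom(P,F^rN)^*\\
&\cong\Hom(F^rN,\Nak P)\cong\Hom(N,F^{rr}\Nak P).
\end{aligned}
\end{equation}
By right exactness this defines an isomorphism $\nn_F:\Nak F\to F^{rr}\Nak$, as in \cite[Theorem 3.18]{FSS}. The following properties are immediate from \eqref{eq:chain}.
\begin{itemize}
\item[(N1)] $\nn_F$ is natural in $F$, and $\nn_{FG}=F^{rr}(\nn_G)\circ\nn_FG$.
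\item[(N2)] $\mathsf t_{FP}(u)=\mathsf t_P\bigl(\epsilon'\circ F^r(\nn_F\circ u)\circ\eta\bigr)$ for $u:FP\to\Nak FP$.
\end{itemize}
For an element $v$ of an $A$-module, let $[v]$ denote the map $a\mapsto av$.

\begin{lemma}\label{lem:nF}
Let $F$ be an admissible endofunctor of ${}_A\Mod$. For $f\in A^*$ and $w\in FA$ we have $\nn_F(f\otimes_Aw)=F^{rr}(\ell)(\eta'_A(1))$, where $\ell:F^rA\to A^*$ is given by
\[
\langle\ell(v),c\rangle=\bigl\langle f,\ \epsilon_A\bigl(F([cv])(w)\bigr)\bigr\rangle .
\]
\end{lemma}
\begin{proof}
Take $P=N=A$ in \eqref{eq:chain} and follow $[f\otimes_Aw]$. The first isomorphism gives the functional $\phi\mapsto\langle f,\phi(w)\rangle$. The second gives the functional $v\mapsto\langle f,\epsilon_AF([v])(w)\rangle$ on $F^rA$. Since $\mathsf t_A(u)=\langle u(1),1\rangle$, the third gives $\ell$. The fourth gives $F^{rr}(\ell)\eta'_A$.
\end{proof}

\subsection{Frobenius algebras and biexact functors}

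A Frobenius system of $A$ consists of $\lambda\in A^*$ and bases $\{a^i\}$, $\{b_i\}$ with $\lambda(a^ib_j)=\delta_{ij}$. Its Nakayama automorphism is defined by $\lambda(ba)=\lambda(\nu(a)b)$. For $c\in A$ we have
\begin{equation}\label{eq:frob}
c=\lambda(a^ic)b_i=\lambda(cb_i)a^i,\qquad cb_i\otimes a^i=b_i\otimes a^ic .
\end{equation}
The functor $\Nak$ is an equivalence if and only if $A$ is self-injective. A self-injective algebra is Frobenius if and only if $\Nak$ preserves the dimensions of simple modules \cite[Lemma 4.1]{Sh1}. We also need the following known fact (compare \cite{AR}).

\begin{lemma}\label{lem:biexact}
Let $\Bbbk$ be perfect and let $P$ be a right $A\otimes B$-module. If the functor $(V,W)\mapsto P\otimes_{A\otimes B}(V\otimes W)$ is exact in each variable, then $P$ is projective.
\end{lemma}
\begin{proof}
The tensor product of projective resolutions of $V$ and $W$ is a projective resolution of $V\otimes W$. Exactness in each variable therefore gives $\mathrm{Tor}_1(P,V\otimes W)=0$. Since $\Bbbk$ is perfect, every simple $A\otimes B$-module is a summand of some $V\otimes W$.
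\end{proof}

\section{Relative Serre functors for finite module categories}\label{sec:serre}

In this section $\C$ is a finite tensor category and $\M$ is a finite left $\C$-module category with associator $\mm:(X\odot Y)\act M\to X\act(Y\act M)$. We recall the definition of the relative Serre functor and reduce its structure morphisms to those of $\Nak$.

\subsection{Relative Serre functors}

Put $T_M=(-)\act M:\C\to\M$, so that $T_M^r=\iHom(M,-)$. The object $M$ is \emph{$\C$-projective} if $T_M^r$ is exact, or equivalently if $Q\act M$ is projective for every projective $Q\in\C$. Projective objects are $\C$-projective, and $\M$ is exact when all objects are.

For $\C$-projective $M$, the functor $T_M^{rr}$ exists and is a module functor, with structure morphism $\kappa:T_M^{rr}(Y\odot V)\to Y\act T_M^{rr}(V)$. In particular it is exact, so $T_M$ is admissible. The functors $Y^{**}\act(-)$ and $(-)\odot X$ are also admissible, with double right adjoints $Y\act(-)$ and $(-)\odot X^{**}$. Thus we have isomorphisms
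\[
\nn^L_{Y,M}:\Nak(Y^{**}\act M)\to Y\act\Nak M,\qquad \nn^R_{V,X}:\Nak(V\odot X)\to\Nak V\odot X^{**}.
\]
By the construction of the module structure of an adjoint \cite[\S7.12]{EGNO}, $\kappa$ is the double right adjoint of $\mm:(Y^{**}\odot-)\act M\to Y^{**}\act(-\act M)$. Let
\[
\phi:T_{X\act M}^{rr}\to T_M^{rr}(-\odot X^{**})
\]
be the double right adjoint of $\mm^{-1}:(-)\act(X\act M)\to(-\odot X)\act M$.

\begin{definition}[\cite{Sh1,Sh2}]
The \emph{relative Serre functor} is the right exact functor $\Ser$ with $\Ser(M)=T_M^{rr}(\one)$ naturally in $\C$-projective $M$. For such $M$, the \emph{trace} $\itr_M:\iHom(M,\Ser M)\to\one$ is the counit. The \emph{twisted module structure} is
\[
s_{X,M}=\kappa\circ\phi_{\one}:\Ser(X\act M)\to X^{**}\act\Ser(M),
\]
extended to all $M$ by right exactness.
\end{definition}

For $\C$-projective $M$, composition followed by $\itr_M$ is the pairing that induces the first isomorphism in \eqref{eq:intro}. For exact $\M$, this definition agrees with that of \cite{Sch2,FSS}; see \cite[Lemma 3.8 and Theorem 3.9]{Sh1}.

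\subsection{Relation to the Nakayama functor}

The Nakayama functor of $\C$ is an equivalence. Choose an object $I$ and an isomorphism $\pi:\Nak I\to\one$. Write $X^{4*}$ for $X^{****}$, and define the Radford isomorphism $r_X:I\odot X\to X^{4*}\odot I$ by
\begin{equation}\label{eq:radford}
(\id\odot\pi)\circ\nn^L_{X^{**},I}\circ\Nak(r_X)=(\pi\odot\id)\circ\nn^R_{I,X}.
\end{equation}
The next proposition is a version of \cite[Theorem 4.26]{FSS} and of its extension in \cite{Sh2}. We prove it because we need the precise morphisms.

\begin{proposition}\label{prop:abstract}
The functor $\Ser(M)=\Nak(I\act M)$ is a relative Serre functor, with
\[
s_{X,M}=\nn^L_{X^{**},I\act M}\circ\Nak\bigl(\mm\circ(r_X\act\id_M)\circ\mm^{-1}\bigr).
\]
Let $M$ be $\C$-projective, $Q\in\C$ projective, $\iota:I\to Q$, and $\xi:Q\act M\to\Ser M$. If $\hat\xi:Q\to\iHom(M,\Ser M)$ is adjoint to $\xi$, then
\begin{equation}\label{eq:abstrace}
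\mathsf t_Q\bigl(\Nak(\iota)\circ\pi^{-1}\circ\itr_M\circ\hat\xi\bigr)=\mathsf t_{Q\act M}\bigl(\Nak(\iota\act\id_M)\circ\xi\bigr).
\end{equation}
\end{proposition}
\begin{proof}
For $\C$-projective $M$ we have the natural isomorphism
\[
\theta_M=T_M^{rr}(\pi)\circ\nn_{T_M}:\Nak(I\act M)\to T_M^{rr}(\one).
\]
Apply (N1) to the isomorphisms whose double right adjoints are $\phi$ and $\kappa$, and evaluate at $I$. This gives
\begin{gather*}
\phi_{\one}\circ\theta_{X\act M}=T_M^{rr}\bigl((\pi\odot\id)\,\nn^R_{I,X}\bigr)\circ\nn_{T_M}\circ\Nak(\mm^{-1}),\\
\kappa\circ T_M^{rr}\bigl((\id\odot\pi)\,\nn^L_{X^{**},I}\bigr)\circ\nn_{T_M}=(\id\act\theta_M)\circ\nn^L_{X^{**},I\act M}\circ\Nak(\mm).
\end{gather*}
Substitute \eqref{eq:radford} into the first equation, and move $r_X$ past $\nn_{T_M}$ by naturality. The second equation then yields the formula for $s_{X,M}$.

Naturality also gives $\nn_{T_M}\circ\Nak(\iota\act\id)=T_M^{rr}(\Nak(\iota)\pi^{-1})\circ\theta_M$. Hence \eqref{eq:abstrace} is (N2) for $F=T_M$ and $u=\Nak(\iota\act\id)\circ\xi$.
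\end{proof}

The following lemma shortens and extends the Frobenius--Perron argument of \cite[Lemma 4.5]{Sh1}.

\begin{lemma}\label{lem:dim}
Let $\M$ be exact. Then $\Nak$ is an equivalence on $\M$. Let $d$ and $\rho$ be additive real functions on $\C$ and $\M$, positive on nonzero objects, with $d(X^{**})=d(X)$ and $\rho(X\act M)=d(X)\rho(M)$. Then $\rho\circ\Nak=\rho$.
\end{lemma}
\begin{proof}
Embed $\one$ in a projective $Q\in\C$. An injective $E\in\M$ is a summand of the projective object $Q\act E$. So injectives are projective, and $\Nak$ is an equivalence.

By $\nn^L$, the function $\rho'=\rho\circ\Nak$ also satisfies $\rho'(X\act M)=d(X)\rho'(M)$. Let $c$ be the maximum of $\rho'/\rho$ on simple objects, and let $\Sigma$ be the set of isomorphism classes attaining it. For $W\in\Sigma$ we have $\rho'(X\act W)=c\rho(X\act W)$, so every composition factor of $X\act W$ lies in $\Sigma$. If $X$ is the projective cover of $\one$, then $X\act W$ contains the projective cover of $W$, whose socle is $\Nak^{-1}W$. Hence $\Nak$ permutes $\Sigma$, and
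\[
c^{|\Sigma|}=\prod_{W\in\Sigma}\rho(\Nak W)/\rho(W)=1 .
\]
Thus $\rho'\le\rho$ on simple objects. The two functions have the same sum over all simple objects, so they are equal.
\end{proof}

\section{Relative Serre functor for comodule algebras}\label{sec:comod}

We now realize arbitrary pairs $(\C,\M)$ by algebras and evaluate Proposition~\ref{prop:abstract} on elements.

\subsection{Weak quasi-Hopf algebras and comodule algebras}

Let $H$ be an algebra with a multiplicative, possibly non-unital, linear map $\Delta:H\to H\otimes H$. Let $\varepsilon:H\to\Bbbk$ be an algebra map that is a counit for $\Delta$, and let $\Phi,\bar\Phi\in H^{\otimes3}$. A \emph{left $H$-comodule algebra} is an algebra $L$ with a multiplicative linear map $\delta:L\to H\otimes L$ and elements $\Psi,\bar\Psi\in H\otimes H\otimes L$ such that
\begin{equation}\label{eq:axioms}
\begin{gathered}
\bar\Psi\Psi=(\Delta\otimes\id)\delta(1),\quad \Psi\bar\Psi=(\id\otimes\delta)\delta(1),\quad \Psi\bar\Psi\Psi=\Psi,\quad \bar\Psi\Psi\bar\Psi=\bar\Psi,\\
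\Psi\cdot(\Delta\otimes\id)\delta(a)=(\id\otimes\delta)\delta(a)\cdot\Psi\qquad(a\in L),\\
(\id\otimes\id\otimes\delta)(\Psi)\,(\Delta\otimes\id\otimes\id)(\Psi)=(1\otimes\Psi)\,(\id\otimes\Delta\otimes\id)(\Psi)\,(\Phi\otimes1),\\
(\varepsilon\otimes\id)\delta=\id,\qquad(\varepsilon\otimes\id\otimes\id)\Psi=(\id\otimes\varepsilon\otimes\id)\Psi=\delta(1).
\end{gathered}
\end{equation}
We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$ and $\delta(a)=a_{(-1)}\otimes a_{(0)}$.

We call $H$ a \emph{weak quasi-Hopf algebra} \cite{MS,Ha} if $(H,\Delta,\Phi,\bar\Phi)$ satisfies \eqref{eq:axioms} and there are an anti-automorphism $S$ and elements $\alpha,\beta\in H$ with
\begin{gather*}
S(h_{(1)})\alpha h_{(2)}=\varepsilon(h)\alpha,\qquad h_{(1)}\beta S(h_{(2)})=\varepsilon(h)\beta,\\
\Phi^1\beta S(\Phi^2)\alpha\Phi^3=1=S(\bar\Phi^1)\alpha\bar\Phi^2\beta S(\bar\Phi^3).
\end{gather*}
If $\Delta$ and $\delta$ are unital, these are quasi-Hopf algebras and the comodule algebras of \cite{HN1}.

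The axioms say that $\C={}_H\Mod$ is a finite tensor category and that ${}_L\Mod$ is a $\C$-module category, where
\[
X\odot Y=\Delta(1)(X\otimes Y),\qquad X\act M=\delta(1)(X\otimes M),
\]
and the associators are $\Phi$ and $\Psi$. The dual $X^*$ is the linear dual with action through $S$. Evaluation is $f\otimes x\mapsto\langle f,\alpha x\rangle$ and coevaluation is $1\mapsto\beta x_j\otimes x^j$, for dual bases $x_j,x^j$. We identify $X^{**}$ with ${}_{S^2}X$. We call $L$ \emph{exact} if ${}_L\Mod$ is exact.

\begin{lemma}\label{lem:char}
For an algebra map $\chi:H\to\Bbbk$, the module $\Bbbk_\chi$ is invertible. The maps $(\chi\otimes\id)\delta$ and $(\id\otimes\chi)\Delta$ are algebra automorphisms of $L$ and $H$.
\end{lemma}
\begin{proof}
The evaluation and coevaluation of $\Bbbk_\chi$ are nonzero maps between spaces of dimension at most one, hence isomorphisms. Neither the equivalence $\Bbbk_\chi\act(-)$ nor its inverse increases dimensions, so $(\chi\otimes\id)\delta$ is unital. It is injective because $\Bbbk_\chi\act L$ is a projective generator, hence faithful. The other map is treated in the same way.
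\end{proof}

\begin{proposition}
If $\Delta$ and $\delta$ are unital and $L$ is exact, then $L$ is Frobenius.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:dim} with $d=\dim$ and $\rho=\dim$.
\end{proof}

This extends \cite[Lemma 4.5]{Sh1} to quasi-Hopf algebras. For $L=H$ it recovers the fact that quasi-Hopf algebras are Frobenius \cite{HN2}.

\subsection{Realization of module categories}

The proof below combines the weak dimension functions of \cite{Ha}, used there for semisimple categories, with the reconstruction argument of \cite[Proposition 2.6]{EO}.

\begin{theorem}\label{thm:realize}
Let $\C$ be a finite tensor category over an algebraically closed field. Then $\C\simeq{}_H\Mod$ for a Frobenius weak quasi-Hopf algebra $H$ such that every finite left $\C$-module category $\M$ is equivalent to ${}_L\Mod$ for some comodule algebra $L$. If $\M$ is exact, $L$ can be chosen Frobenius.
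\end{theorem}
\begin{proof}
Exact functors to vector spaces correspond to projective modules, and by Lemma~\ref{lem:biexact} so do biexact functors. They are therefore classified by their dimensions on simple objects, which can be prescribed freely. An inequality between these dimensions makes one functor a direct summand of the other.

Choose an integer $N$ larger than $\FP(V)$ and than the length of $V\odot W$ for all simple $V,W\in\C$. Put $d(V)=1$ if $V$ is invertible and $d(V)=N$ otherwise, and extend $d$ additively. Then $d(V\odot W)\le d(V)d(W)$. Let $F$ be the exact functor with $\dim F=d$, and identify $F(\one)$ with $\Bbbk$. There are natural maps
\[
F(X\odot Y)\xrightarrow{\ i\ }F(X)\otimes F(Y)\xrightarrow{\ i'\ }F(X\odot Y),\qquad i'i=\id .
\]
Put $H=\mathrm{End}(F)$ and $\varepsilon(h)=h_{\one}$. The maps $i_{\one,-}$ and $i_{-,\one}$ are units $u,v$ of $H$ with $\varepsilon(u)=\varepsilon(v)$. Replace $i$ by $\varepsilon(u)(v^{-1}\otimes u^{-1})i$ and adjust $i'$. We may then assume $u=v=1$.

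Define $\Delta(h)=i\circ h_{X\odot Y}\circ i'$. Define $\Phi$ and $\bar\Phi$ by transporting the associator and its inverse along $i$ and $i'$. Then \eqref{eq:axioms} expresses the axioms of $\C$, and $F$ induces a monoidal equivalence $\C\simeq{}_H\Mod$.

Since $d(V^*)=d(V)$, there is a natural isomorphism $F(X^*)\cong F(X)^*$, which defines $S$. Evaluation and coevaluation are dinatural, so they are given by elements $\alpha,\beta\in H$. Their $H$-linearity and the zigzag identities are the antipode axioms. Finally, $\Nak V\cong\Nak\one\odot V^{**}$, and $\Nak\one$ is invertible because $\Nak$ is an equivalence. Hence $\Nak$ preserves $d$, and $H$ is Frobenius.

Let $G$ be a projective generator of $\M$ and put $\rho(M)=\FP\,\iHom(G,M)$. This function is additive and positive, and $\rho(X\act M)=\FP(X)\rho(M)$. For simple $W\in\M$ put $d'(W)=\lceil c\rho(W)\rceil$ with $c>0$, and extend $d'$ additively. If $V$ is invertible, then $d'(V\act W)=d'(W)$. For the other simple $V$, and $c$ large,
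\[
d'(V\act W)\le c\,\FP(V)\rho(W)+\mathrm{length}(V\act W)\le Nd'(W).
\]
Let $U$ be the exact functor on $\M$ with $\dim U=d'$. Then $U(X\act M)$ is a natural direct summand of $F(X)\otimes U(M)$. We normalize the inclusion to be the identity for $X=\one$. The construction above now gives $\delta$, $\Psi$ and $\bar\Psi$ on $L=\mathrm{End}(U)$, with $\M\simeq{}_L\Mod$. If $\M$ is exact, then $\Nak$ preserves $\rho$ by Lemma~\ref{lem:dim}. It then preserves $d'$, so $L$ is Frobenius.
\end{proof}

\subsection{Module-theoretic description of the Nakayama functor}

From now on, $H$ is a Frobenius weak quasi-Hopf algebra and $L$ is a comodule algebra. Following \cite{HN1}, put
\begin{align*}
\pp&=\Psi^2S^{-1}(\Psi^1\beta)\otimes\Psi^3,&\qq&=S(\bar\Psi^1)\alpha\bar\Psi^2\otimes\bar\Psi^3,\\
\pp_R&=\bar\Phi^1\otimes\bar\Phi^2\beta S(\bar\Phi^3),&\qq_R&=\Phi^1\otimes S^{-1}(\alpha\Phi^3)\Phi^2 .
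\end{align*}
For $a\in L$ and $h\in H$ we write
\[
a_{[-1]}\otimes a_{[0]}=\qq\,\delta(a)\,\pp,\qquad h_{\langle1\rangle}\otimes h_{\langle2\rangle}=\qq_R\,\Delta(h)\,\pp_R .
\]
The first notation applies in particular to $L=H$. Let $e_i,e^i$ denote dual bases of $L$ and $L^*$, or of $H$ and $H^*$. Formulas on $X\act M$ and $V\odot X$ are understood as restrictions of linear maps on the full tensor products.

\begin{lemma}\label{lem:explicit}
We have
\begin{align*}
\nn^L_{X,M}(f\otimes_L(x\otimes m))&=\langle f,e_{i[0]}\rangle\,S(e_{i[-1]})x\otimes(e^i\otimes_Lm),\\
\nn^R_{V,X}(f\otimes_H(v\otimes x))&=\langle f,e_{i\langle1\rangle}\rangle\,(e^i\otimes_Hv)\otimes S(e_{i\langle2\rangle})x .
\end{align*}
\end{lemma}
\begin{proof}
By naturality we may take $M=L$ and $V=H$. Let $F=X^{**}\act(-)$, so that $F^r=X^*\act(-)$ and $F^{rr}=X\act(-)$. The counit $\epsilon$ is $\bar\Psi$ followed by evaluation, and the unit $\eta'$ is coevaluation followed by $\Psi$. Using $S(h)x_j\otimes x^j=x_j\otimes hx^j$, we obtain
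\[
\epsilon(x\otimes y^*\otimes b)=\langle\qq^1y^*,x\rangle\,\qq^2b,\qquad \eta'(1)=x_j\otimes\pp\cdot(x^j\otimes1).
\]
Lemma~\ref{lem:nF} shows that $\nn^L$ sends $f\otimes_L(x\otimes b)$ to
\[
\langle(be_i)_{[-1]}x^j,x\rangle\,\langle f,(be_i)_{[0]}\rangle\,x_j\otimes e^i=\langle f,(be_i)_{[0]}\rangle\,S((be_i)_{[-1]})x\otimes e^i .
\]
Since $be_i\otimes e^i=e_i\otimes e^ib$, this is the first formula.

For $F=(-)\odot X$ we have instead
\[
\epsilon(b\otimes y^*\otimes x)=\qq_R^1b\,\langle\qq_R^2y^*,x\rangle,\qquad \eta'(1)=\pp_R\cdot(1\otimes x^j)\otimes x_j .
\]
So $\nn^R$ sends $f\otimes_H(b\otimes x)$ to $\langle f,(be_i)_{\langle1\rangle}\rangle\,e^i\otimes S((be_i)_{\langle2\rangle})x$. This is the second formula.
\end{proof}

Since $H$ is Frobenius, the space $I=\{\Lambda\in H\mid\Lambda h=\varepsilon(h)\Lambda\text{ for all }h\}$ is one-dimensional. Fix $0\ne\Lambda\in I$, and define the modular function $\mu$ by $h\Lambda=\mu(h)\Lambda$. The map $\pi(f\otimes_H\Lambda)=\langle f,\Lambda\rangle$ is a nonzero $H$-linear map between one-dimensional modules, so it is an isomorphism $\Nak I\to\one$. By Lemma~\ref{lem:char},
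\[
\sigma=(\mu\otimes\id)\delta
\]
is an automorphism of $L$, and $I\act M={}_\sigma M$.

\begin{lemma}\label{lem:gH}
There is a unique $\lambda_H\in H^*$ with $\Lambda_{[-1]}\langle\lambda_H,\Lambda_{[0]}\rangle=1$. We have $r_X(\Lambda\otimes x)=g_Hx\otimes\Lambda$, where
\[
g_H=\langle\lambda_H,\Lambda_{\langle1\rangle}\rangle\,S(\Lambda_{\langle2\rangle}).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:explicit}, the isomorphism $(\id\odot\pi)\,\nn^L_{X^{**},I}$ is
\[
f\otimes_H(x\otimes\Lambda)\mapsto\langle f,\Lambda_{[0]}\rangle S^3(\Lambda_{[-1]})x .
\]
For $X=H$, the module $X^{4*}\odot I$ is free on $1\otimes\Lambda$ by Lemma~\ref{lem:char}. Hence $f\mapsto\langle f,\Lambda_{[0]}\rangle\Lambda_{[-1]}$ is a bijection $H^*\to H$, which proves the first claim. By naturality, $r_X$ is multiplication by some $g_H\in H$. Equation \eqref{eq:radford} then reads
\begin{equation}\label{eq:gH}
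S^3(\Lambda_{[-1]})\,g_H\otimes\Lambda_{[0]}=S(\Lambda_{\langle2\rangle})\otimes\Lambda_{\langle1\rangle}.
\end{equation}
Apply $\id\otimes\lambda_H$.
\end{proof}

\subsection{The main theorem}

Define
\begin{equation}\label{eq:Gamma}
\Gamma=\bigl(S^4(\Psi^1)\mu(\Psi^2)\otimes\Psi^3\bigr)\,(g_H\otimes1)\,\bigl(\mu(\bar\Psi^1)\bar\Psi^2\otimes\bar\Psi^3\bigr)\in H\otimes L .
\end{equation}
As a vector space, $\iHom(M,N)=\Hom_H(H,\iHom(M,N))=\Hom_L(H\act M,N)$.

\begin{theorem}\label{thm:main}
Let $H$ be a Frobenius weak quasi-Hopf algebra and $L$ any left $H$-comodule algebra. Then $\Ser(M)=L^*\otimes_L{}_\sigma M$ is a relative Serre functor of ${}_L\Mod$, with the following structure.
\begin{enumerate}
\item The twisted module structure $\Ser(X\act M)\to X^{**}\act\Ser(M)$ is
\begin{equation}\label{eq:main}
f\otimes_L(x\otimes m)\mapsto\langle f,e_{i[0]}\rangle\,S^3(e_{i[-1]})\Gamma^1x\otimes(e^i\otimes_L\Gamma^2m).
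\end{equation}
Let $M$ be $\C$-projective and let $u_j,u^j$ be dual bases of $H\act M$ over $L$. If $\xi\in\iHom(M,\Ser M)$ and $\xi(u_j)=f_j\otimes_Lm_j$, then
\[
\itr_M(\xi)=\langle f_j,u^j(\Lambda\otimes m_j)\rangle .
\]
\item Suppose that $L$ has a Frobenius system $(\lambda,a^i,b_i)$ with Nakayama automorphism $\nu$. Then $m\mapsto\lambda\otimes_Lm$ identifies ${}_{\sigma\nu}M$ with $\Ser(M)$. The map \eqref{eq:main} becomes multiplication by
\[
\mathfrak T=\bigl(\langle\lambda,b_{i[0]}\rangle S^3(b_{i[-1]})\otimes\sigma(a^i)\bigr)\,\Gamma,
\]
and $\itr_M(\xi)=\langle\lambda,u^j(\Lambda\otimes\xi(u_j))\rangle$.
\item In the situation of \textup{(2)}, suppose that $\Omega\in H\otimes L$ satisfies
\begin{equation}\label{eq:Omega}
\delta(b_i)\,\Omega\,(1\otimes\sigma(a^i))=\Lambda\otimes1 .
\end{equation}
Then $L$ is exact, and for every $M$
\[
\itr_M(\xi)=\mathrm{Tr}\bigl(\xi\circ\Omega_M\bigr),\qquad\text{where }\Omega_M(m)=\delta(1)\,\Omega\cdot(1\otimes m)
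\]
and $\mathrm{Tr}$ is the ordinary trace on the vector space $M$. Conversely, if $L$ is exact and $\Bbbk$ is perfect, then \eqref{eq:Omega} has a solution.
\end{enumerate}
\end{theorem}

For a Hopf algebra and an ordinary comodule algebra, $a_{[-1]}\otimes a_{[0]}=\delta(a)$ and $\Gamma=g_H\otimes1$. Applying a right cointegral to \eqref{eq:gH} shows that $g_H$ is the distinguished grouplike element of \cite{Sh1}. For exact $L$, part (2) is then \cite[Theorem 4.16]{Sh1}.

\subsection{Proof of Theorem~\ref{thm:main} (1) and (2)}

We use Proposition~\ref{prop:abstract}. The morphism
\[
\mm\circ(r_X\act\id)\circ\mm^{-1}:I\act(X\act M)\to X^{4*}\act(I\act M)
\]
is a composite of three maps. By Lemma~\ref{lem:gH}, they act on $X\otimes M$ as the three factors of $\Gamma$. Composing with $\nn^L_{X^{**},I\act M}$ gives \eqref{eq:main}, because $S(h)$ acts on $X^{**}$ as $S^3(h)$.

For the trace, apply \eqref{eq:abstrace} to the inclusion $\iota:I\to H$. We have $f\Lambda=\langle f,\Lambda\rangle\varepsilon$ in $H^*$, so $\Nak(\iota)\pi^{-1}$ sends $1$ to $\varepsilon$. The left side of \eqref{eq:abstrace} is therefore $\itr_M(\xi)$. The right side is $\langle f_j,u^j(\Lambda\otimes m_j)\rangle$ by the definition of $\mathsf t$. This proves (1).

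In (2), $L^*$ is a free right $L$-module on $\lambda$, and $a\lambda=\lambda\nu(a)$. This identifies $\Ser(M)$ with ${}_{\sigma\nu}M$. Take $e_i=b_i$ and $e^i=\lambda a^i$. Then $e^i\otimes_Lm=\lambda\otimes_L\sigma(a^i)m$, and (2) follows from (1). \qed

\subsection{Proof of Theorem~\ref{thm:main} (3)}

The argument is modelled on Higman's criterion for relative projectivity \cite{Hi}. Suppose that \eqref{eq:Omega} holds, so that
\begin{equation}\label{eq:factor}
\Lambda\otimes m=b_i\cdot\Omega_M(\sigma(a^i)m)\qquad(m\in M).
\end{equation}
By \eqref{eq:frob}, the map $m\mapsto b_i\otimes\sigma(a^i)m$ is $L$-linear from ${}_\sigma M$ to the free module $L\otimes M$. Thus \eqref{eq:factor} shows that $\iota\act\id_M$ factors through a projective module.

Let $Q\in\C$ be projective. The monomorphism $\id_Q\odot\iota$ splits, because $Q\odot I$ is injective. Hence the identity of $(Q\odot I)\act M$ factors through the projective module $Q\act(L\otimes M)$. Since $I$ is invertible, every projective object of $\C$ has the form $Q\odot I$. Therefore $L$ is exact.

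By \eqref{eq:frob} we have $c=\lambda(b_ic)\nu^{-1}(a^i)$. So the vectors $\nu^{-1}(a^i)u_j$ and the functionals $\lambda(b_iu^j(-))$ are dual bases of $H\act M$ over $\Bbbk$. Moreover $\sigma(a^i)\xi(u_j)=\xi(\nu^{-1}(a^i)u_j)$. Part (2) and \eqref{eq:factor} give
\[
\itr_M(\xi)=\lambda\bigl(b_i\,u^j(\Omega_M\xi(\nu^{-1}(a^i)u_j))\bigr)=\mathrm{Tr}(\Omega_M\circ\xi)=\mathrm{Tr}(\xi\circ\Omega_M).
\]

Conversely, let $L$ be exact and $\Bbbk$ perfect, and consider the bimodule $B=H\act L$. The functor $B\otimes_L(-)=H\act(-)$ is exact and has projective values. So $W\otimes_LB\otimes_LV$ is exact in $V$ and in $W$, and $B$ is a projective bimodule by Lemma~\ref{lem:biexact}.

The element $z=\Lambda\otimes1\in B$ satisfies $az=z\sigma(a)$ for all $a\in L$. We claim that every element with this property in a projective bimodule has the form $b_iw\sigma(a^i)$. It suffices to treat the free bimodule $L\otimes L$. There, put $w=1\otimes(\lambda\otimes\id)(z)$. Then
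\[
z=b_i\otimes(\lambda\otimes\id)(a^iz)=b_i\otimes(\lambda\otimes\id)(z\sigma(a^i))=b_iw\sigma(a^i).
\]
Applied to $B$, the claim gives a solution of \eqref{eq:Omega}. \qed

\subsection{Pivotal structures of comodule algebras}

Fix a pivotal structure of $\C$. It has the form $x\mapsto g_\piv x$ for some $g_\piv\in H$, and it makes $\Ser$ a module functor. Consider the following linear conditions on $\tau\in L^*$, for all $a,c\in L$:
\begin{gather}
\langle\tau,c\,\sigma(a)\rangle=\langle\tau,ac\rangle,\label{eq:P1}\\
\bigl\langle\tau,(\sigma^{-1}(\Gamma^2)c)_{[0]}\bigr\rangle\,S^3\bigl((\sigma^{-1}(\Gamma^2)c)_{[-1]}\bigr)\,\Gamma^1=g_\piv1_{(-1)}\bigl\langle\tau,\sigma^{-1}(1_{(0)})c\bigr\rangle .\label{eq:P2}
\end{gather}

\begin{theorem}\label{thm:pivotal}
The morphisms $\id\to\Ser$ of module functors are exactly the maps $m\mapsto\tau\otimes_Lm$ with $\tau$ satisfying \eqref{eq:P1} and \eqref{eq:P2}. Such a morphism is a pivotal structure if and only if $\tau$ is a Frobenius form.
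\end{theorem}
\begin{proof}
Identify $\Ser(L)$ with $L^*$ by $f\otimes_Lb\mapsto f\sigma^{-1}(b)$. A natural transformation $\id\to\Ser$ is a bimodule map $L\to\Ser(L)$. It is thus an element $\tau$ with $a\tau=\tau\sigma^{-1}(a)$ for all $a$, which is \eqref{eq:P1}. It is invertible precisely when $\tau$ is a Frobenius form.

By naturality, compatibility with the module structures need only be tested on $\delta(1)\in H\act L$. Since $\Gamma\delta(1)=\Gamma$, formula \eqref{eq:main} turns it into
\[
\langle\tau,e_{i[0]}\rangle S^3(e_{i[-1]})\Gamma^1\otimes e^i\sigma^{-1}(\Gamma^2)=g_\piv1_{(-1)}\otimes\tau\sigma^{-1}(1_{(0)}).
\]
Evaluating the second factor at $c$ gives \eqref{eq:P2}.
\end{proof}

For Hopf algebras, \eqref{eq:P2} says that $\tau$ is a grouplike cointegral, as in \cite{Sh1,SS}.

\section{Deformations of pivotal module categories}\label{sec:deform}

In this section $\Bbbk$ is algebraically closed and $\C={}_H\Mod$ is pivotal. By Theorem~\ref{thm:realize}, every pivotal finite tensor category is of this form. We vary the module category and keep $\C$ fixed.

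\subsection{Families of comodule algebras}

Let $R$ be a finitely generated commutative $\Bbbk$-algebra. A \emph{family} over $R$ is an $R$-algebra $L$, finitely generated and projective as an $R$-module, with an $R$-linear multiplicative map $\delta$ and elements $\Psi,\bar\Psi$ satisfying \eqref{eq:axioms}. The map $\sigma$ is bijective on each closed fiber, hence bijective.

Let $\mathcal P(L)$ be the module of $R$-linear maps $\tau:L\to R$ satisfying \eqref{eq:P1} and \eqref{eq:P2}. A \emph{pivotal structure} of the family is an element of $\mathcal P(L)$ that is a Frobenius form on each closed fiber. Let $\mathcal Z(L)$ be the module of central elements $z\in L$ with $\delta(z)=(1\otimes z)\delta(1)$. On a closed fiber, $\mathcal Z$ is the space of endomorphisms of the identity module functor.

Put $R_n=\Bbbk[t]/(t^n)$. A family over $R_n$ is also a comodule algebra over $\Bbbk$, usually not exact. Taking the coefficient of $t^{n-1}$ identifies $\Hom_{R_n}(L,R_n)$ with $L^*$, and it identifies the two notions of pivotal structure. The deformations of mixed associators in \cite{FGSW} are the families over $R_n$ in which the multiplication and $\delta$ are constant and only $\Psi$ varies.

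\begin{theorem}\label{thm:deform}
Suppose that $\Bbbk$ has characteristic zero, or that it has characteristic $p$ and $\FP(\C)/p$ is not an algebraic integer. Let $L$ be a family over $R$ whose closed fibers are exact.
\begin{enumerate}
\item If $R=R_n$, every pivotal structure of $L/tL$ lifts to a pivotal structure of $L$.
\item If $\operatorname{Spec}R$ is connected, then either every closed fiber admits a pivotal structure or none does.
\end{enumerate}
\end{theorem}

For a quasi-Hopf algebra, the hypothesis says that $\dim H\ne0$ in $\Bbbk$. We assume it for the rest of this section.

\subsection{Lifting morphisms of module functors}

In characteristic zero, the next lemma follows from \cite[Theorem 4.4.1]{EGNO}.

\begin{lemma}\label{lem:ext}
Let $\M$ be exact, and let $\mathcal D$ be the category of right exact module endofunctors of $\M$. Then $\mathrm{Ext}^1_{\mathcal D}(\id,\id)=0$.
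\end{lemma}
\begin{proof}
The multi-tensor category $\mathcal D$ decomposes into blocks according to the indecomposable summands of $\M$, so we may assume that $\M$ is indecomposable. Then $\mathcal D$ is a finite tensor category with $\FP(\mathcal D)=\FP(\C)$ \cite[Corollary 3.43]{EO}.

The objects of $\mathcal D$ all of whose composition factors are the unit form a tensor subcategory. By \cite[Proposition 2.6]{EO}, it is ${}_A\Mod$ for a local quasi-Hopf algebra $A$. By \cite[Theorem 3.47]{EO}, $\FP(\mathcal D)/\dim A$ is an algebraic integer.

Suppose that the Ext group is nonzero, so that $A\ne\Bbbk$. The counit axiom shows that $\Delta$ respects the radical filtration, and that $\mathrm{gr}\,A$ is generated by primitive elements of degree one. Thus $\mathrm{gr}\,A$ is a Hopf algebra. A nonzero element $x$ of degree one generates a Hopf subalgebra $\Bbbk[x]/(x^m)$ with $m\ge2$. The equation $\Delta(x)^m=0$ forces $m=0$ in $\Bbbk$, and $m$ divides $\dim A$ by the Nichols--Zoeller theorem. This contradicts the hypothesis.
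\end{proof}

\begin{lemma}\label{lem:lift}
Let $L$ be a family over $R_n$ with $n\ge2$, put $L_j=L/t^jL$, and suppose that $L_1$ is exact. Then $\mathcal Z(L)\to\mathcal Z(L_{n-1})$ is surjective. If $L_1$ admits a pivotal structure, then $\mathcal P(L)\to\mathcal P(L_{n-1})$ is surjective.
\end{lemma}
\begin{proof}
Consider right exact module endofunctors $F$ of ${}_L\Mod$ such that $t$ acts in the same way on both sides of the bimodule $F(L)$. They form an $R_n$-linear abelian category $\mathcal E$, and $F\mapsto F(L)$ is exact and faithful. This holds because $X\act L$ is projective on both sides for every $X$. The objects of $\mathcal E$ killed by $t$ form the category $\mathcal D$ of Lemma~\ref{lem:ext} for ${}_{L_1}\Mod$. Denote its unit by $U=\id/t\,\id$.

First we show that $\mathrm{Ext}^1_{\mathcal E}(\id,U)=0$. An exact sequence $0\to U\to E\to\id\to0$ splits over $R_n$, because $L$ is $R_n$-free. It therefore reduces to an exact sequence $0\to U\to E/tE\to U\to0$ in $\mathcal D$. This splits by Lemma~\ref{lem:ext}, and $E\to E/tE\to U$ is a retraction of the original sequence.

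Now let $F\in\mathcal E$ be such that $F(L)$ is $R_n$-free and $F/tF\cong U$. The kernel of $F\to F/t^{n-1}F$ is isomorphic to $U$. Hence every morphism $\id\to F/t^{n-1}F$ lifts to $F$. Taking $F=\id$ proves the first claim.

For the second, take $F=\Ser$, the relative Serre functor of the $\Bbbk$-algebra $L$. By Theorem~\ref{thm:main}, its bimodule is $\Hom_{R_n}(L,R_n)$ with the right action twisted by $\sigma^{-1}$. So it lies in $\mathcal E$ and is $R_n$-free. Its structure morphism \eqref{eq:main} is built from $\Gamma$ and from the transpose of the $R_n$-linear map $a\mapsto a_{[-1]}\otimes a_{[0]}$. Both commute with reduction modulo $t^j$. Thus $\Ser/t^j\Ser$ is the relative Serre functor of $L_j$, viewed in $\mathcal E$. By Theorem~\ref{thm:pivotal},
\[
\Hom_{\mathcal E}(\id,\Ser/t^j\Ser)=\mathcal P(L_j),
\]
compatibly with reduction. Since $L_1$ is pivotal, $\Ser/t\Ser\cong U$, and the previous paragraph applies.
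\end{proof}

\subsection{Proof of Theorem~\ref{thm:deform}}

Part (1) follows from Lemma~\ref{lem:lift} by induction on $n$.

For (2), any two closed points are joined by a chain of irreducible curves. Pulling back to their normalizations, we may assume that $\operatorname{Spec}R$ is a smooth connected curve. For a closed point $s$ with fiber $L(s)$, put
\[
h(s)=\dim\mathcal P(L(s)),\qquad e(s)=\dim\mathcal Z(L(s)).
\]
On this fiber, the identity functor is a sum of $e(s)$ simple objects $\one_i$, one for each indecomposable summand of the module category. The functor $\Ser$ is an equivalence by Lemma~\ref{lem:dim}, so each $\Ser\circ\one_i$ is simple. Moreover $\Hom(\id,\Ser)=\bigoplus_i\Hom(\one_i,\Ser\circ\one_i)$. Hence $h(s)\le e(s)$, with equality if and only if $L(s)$ is pivotal.

Both $\mathcal P$ and $\mathcal Z$ are kernels of maps between finitely generated projective $R$-modules, and these maps commute with base change. The nullity of such a map at $s$ is at least its generic nullity. By the Smith normal form over the local ring at $s$, the two are equal if solutions lift from each infinitesimal neighborhood of $s$ to the next. These neighborhoods are the spectra of the rings $R_n$.

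Lemma~\ref{lem:lift} now shows that $e(s)$ is a constant $e$. If one fiber is pivotal, it also shows that the generic value of $h$ is $e$. Then $e\le h(s)\le e$ for every $s$, and every fiber is pivotal. \qed

\section{Examples}\label{sec:examples}

We compute an element $\Omega$, test the formulas on a non-trivial associator, and show that the hypothesis of Theorem~\ref{thm:deform} cannot be dropped.

\subsection{Taft algebra}

Let $\omega$ be a primitive $N$-th root of unity, with $N>1$. Let $H$ be the Taft algebra, with $g^N=1$, $x^N=0$, $gx=\omega xg$, $g$ grouplike and $\Delta(x)=x\otimes1+g\otimes x$. Put $E=\sum_{j=0}^{N-1}g^j$ and $\Lambda=x^{N-1}E$.

Let $L=\Bbbk[X]/(X^N-\zeta)$ with $\zeta\in\Bbbk$ and $\delta(X)=x\otimes1+g\otimes X$. Let $\lambda$ be the coefficient of $X^{N-1}$. Then $b_i=X^i$, $a^i=X^{N-1-i}$ and $\sigma(X)=\omega^{-1}X$. For $\Omega=E\otimes1$, the left side of \eqref{eq:Omega} is
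\[
\sum_{r=0}^{N-1}\sum_{i=r}^{N-1}\omega^{i+1}\binom ir_{\!\omega}x^rE\otimes X^{N-1-r}=\sum_{r=0}^{N-1}\omega^{r+1}\binom N{r+1}_{\!\omega}x^rE\otimes X^{N-1-r}.
\]
Only the term $r=N-1$ survives, and it equals $\Lambda\otimes1$. So $L$ is exact for every $\zeta$, and $\itr_M(\xi)$ is the trace of $m\mapsto\xi(E\otimes m)$.

In Tables 1 and 2 of \cite{Sh1}, the existence of an isomorphism $\Ser\cong\id$ of plain functors can depend on the continuous parameters, but pivotality never does. Theorem~\ref{thm:deform}~(2) explains the second observation.

\subsection{Pointed fusion categories}

Let $H=\Bbbk^G$ for a finite group $G$, with $\Phi$ a normalized $3$-cocycle. Take $\alpha=1$ and $\beta(g)=\Phi(g,g^{-1},g)^{-1}$, so that $\beta(g^{-1})=\beta(g)^{-1}$. Let $L=\Bbbk^Y$ for a finite $G$-set $Y$, with any $\Psi$ satisfying \eqref{eq:axioms}.

The values of $\Psi$ cancel in $\qq\pp$, which equals $\beta^{-1}\otimes1$. Lemma~\ref{lem:gH} gives $g_H=\beta^{-2}$, and hence $\mathfrak T=\beta^{-1}\otimes1$ for the form $\lambda(f)=\sum_yf(y)$. Let $e_y$ be the indicator function of $y$. Condition \eqref{eq:P2} becomes $\tau(e_{gy})=\chi(g)\tau(e_y)$, where $\chi=\beta g_\piv$. Thus ${}_L\Mod$ is pivotal if and only if $\chi$ is trivial on all stabilizers, in agreement with \cite{Sch1}.

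\subsection{A deformation that destroys pivotality}

Let $\Bbbk$ be algebraically closed of characteristic $p>0$. Let $H$ be generated by primitive elements $x,y,w$ subject to
\[
[x,y]=y,\quad[x,w]=w,\quad[y,w]=0,\quad x^p=x,\quad y^p=w^p=0 .
\]
This is a restricted enveloping algebra of dimension $p^3$, and we take $g_\piv=1$. We may choose $\Lambda=y^{p-1}w^{p-1}(1-x^{p-1})$. Then $\mu(x)=-2$ and $\mu(y)=\mu(w)=0$. Since $H$ is cocommutative, \eqref{eq:gH} gives $g_H=1$.

For $j\in\mathbb F_p$, let $E_j\in\Bbbk[x]$ be the primitive idempotent with $xE_j=jE_j$. Put $g=1+ty$, so that $g^p=1$, and define
\[
J=\sum_{j\in\mathbb F_p}E_j\otimes g^j\in H\otimes H\otimes\Bbbk[t].
\]
This is the Jordanian twist \cite{Og} in characteristic $p$. From $E_{j+1}y=yE_j$ we get $J\Delta(y)J^{-1}=y\otimes g+1\otimes y$, and hence $J\Delta(g)J^{-1}=g\otimes g$. Also $(\Delta\otimes\id)J=J_{13}J_{23}$. Therefore
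\[
J_{23}\,(\id\otimes\Delta)(J)=J_{12}J_{13}J_{23}=J_{12}\,(\Delta\otimes\id)(J).
\]
So $L=\Bbbk[t]$, with the trivial coaction and $\Psi=J$, is a family. Each closed fiber gives the category of vector spaces, which is exact. Only the mixed associator varies.

\begin{proposition}
The fiber at $t=0$ is pivotal, but none of its pivotal structures lifts modulo $t^2$. No fiber at $t\ne0$ is pivotal.
\end{proposition}
\begin{proof}
Here $\tau$ is a scalar, and \eqref{eq:P2} reads $\tau\mathfrak T=\tau$ with $\mathfrak T=S^3(\qq\pp)\Gamma$. Modulo $t^2$ we have $J\equiv1+t\,x\otimes y$. Hence
\[
\qq\equiv1+txy,\qquad\pp\equiv1-tyx,\qquad S^3(\qq\pp)\equiv1-ty,\qquad\Gamma\equiv1-t\mu(x)y=1+2ty .
\]
Thus $\mathfrak T\equiv1+ty$. The fiber at $0$ is pivotal, and no invertible $\tau$ solves the equation modulo $t^2$.

For $c\ne0$, the Hopf automorphism $y\mapsto cy$, fixing $x$ and $w$, carries $J|_{t=1}$ to $J|_{t=c}$. It therefore carries $\mathfrak T|_{t=1}$ to $\mathfrak T|_{t=c}$. If one fiber at $t\ne0$ were pivotal, then $\mathfrak T$ would equal $1$ at all $t\neq0$. This contradicts $\mathfrak T\equiv1+ty$.
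\end{proof}

Together with Theorem~\ref{thm:deform}, this shows that the question of \cite[Remark 1.3]{FGSW} has a positive answer over algebraically closed fields of characteristic zero, and a negative answer in every positive characteristic.

\end{document}
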